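\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\SCSP}{\operatorname{\#SCSP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\problem}[3]{\medskip\noindent\textbf{Problem:} \textsc{#1}\\
\textbf{Input:} #2\\ \textbf{Output:} #3\par\medskip}

\title{A Dichotomy for Counting with Commuting and Anticommuting Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of partition functions that sum over finite-valued spins and integrate over Grassmann variables, or over the variables of any finite-dimensional local supercommutative algebra. The local constraints have complex algebraic weights and are subject to one requirement: each of their values is either zero or invertible. The framework contains complex-weighted \#CSP on every finite domain, as well as determinants, permanents, spanning forests and interacting fermions on arbitrary graphs. A set of constraints defines a polynomial-time problem if
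(1) every connected Feynman diagram with at least two independent cycles vanishes, and
(2) the functions of the spins that remain after integration satisfy a Mal'tsev condition.
Every other set defines a \#P-hard problem. We assume no positivity and no closure under adjoints. The hardness proof lifts one nonvanishing diagram to large covers, shows by a congruence that these do not vanish, and isolates them in the logarithm of the partition function.
\end{abstract}

\noindent\textbf{Key words.} Counting problems, \#P, dichotomy theorem, Grassmann variables, vanishing signatures

\smallskip
\noindent\textbf{AMS subject classifications.} 68Q25, 68Q17

\section{Introduction}\label{sec:intro}

The classification of counting problems has proceeded in three sum-of-product frameworks: graph homomorphisms~\cite{CCL13}, counting constraint satisfaction (\#CSP)~\cite{Bul13,DR13,CC17}, and Holant problems, which grew out of Valiant's holographic algorithms~\cite{Val08}. In each, a problem is specified by a set of local constraint functions, or signatures. A dichotomy theorem says that every such problem is either in polynomial time or \#P-hard. Cai and Chen~\cite{CC17} proved one for complex-weighted \#CSP on every finite domain. For Holant problems, Cai, Guo and Williams~\cite{CGW16} settled symmetric Boolean signatures. Recent preprints treat all finite sets of Boolean signatures~\cite{LMW26}, and then every finite domain~\cite{Zho26}.

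One of the oldest counting algorithms is missing from these theorems. The determinant counts the spanning trees of any graph, but the frameworks above encounter it only on planar inputs, through matchgates~\cite{Val08,CFGW22}. On an arbitrary graph, a determinant is built from local terms by letting variables anticommute. This extension of the Holant framework is a canonical one. Regts and Sevenster~\cite{RS21} introduced partition functions with both kinds of variables, and Whistler~\cite{Whi26} showed that they are exactly the graph parameters of exponentially bounded edge-connection rank. We would like to know which problems with both kinds of variables are tractable. In particular, can a determinant be combined with the known \#CSP algorithms, or deformed into something new?

Our framework is as follows. An instance has \emph{spins}, which range over a finite set $D$, and \emph{sites}. Each site carries a copy of an algebra $\Lambda$ generated by nilpotent variables that commute or anticommute, together with a linear functional $\int$. The main example is a Grassmann algebra with the Berezin integral. A constraint $c$ reads some spins and returns an element $f_c(\sigma)$ of the algebra of some sites. The task is to compute
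\begin{equation}\label{eq:Z}
 Z=\sum_{\sigma}\int\prod_c f_c(\sigma).
\end{equation}
We require each value of a signature to be zero or invertible. Equivalently, $f_c(\sigma)=b_c(\sigma)\exp S_c(\sigma)$ for a number $b_c(\sigma)$ and a nilpotent element $S_c(\sigma)$. This is the usual form of a lattice model of spins and fermions with a local action. With no sites, \eqref{eq:Z} is an arbitrary \#CSP.

Consider an example with no spins. Let $\Lambda$ have commuting generators $x,y$ and anticommuting generators $\theta,\eta$, with all monomials of degree at least three set to zero. Put $\int 1=\int xy=1$ and $\int\theta\eta=-1$, and let the other monomials integrate to zero. An instance with one binary signature is a digraph, say with adjacency matrix $A$. The signature $\exp(x\otimes y)$ sums over families of disjoint directed cycles. It gives the permanent of $I+A$, which is \#P-hard. The signature $\exp(\theta\otimes\eta)$ gives each cycle weight $-1$, and the result is $\det(I-A)$. Now take
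\[
 \exp(x\otimes y+\theta\otimes\eta).
\]
Each cycle has weight $1-1$, so $Z=1$ on every instance. This signature contains the interaction responsible for the permanent, and yet it is trivial.

Cai, Guo and Williams found that their dichotomy could not be completed without understanding \emph{vanishing signatures}, which give the value zero on all instances. The example shows a similar phenomenon, and it means that tractability cannot be read off from the degree of the action. Here the objects whose vanishing matters are the connected Feynman diagrams in the expansion of the logarithm of the integral.

Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:Z} is computable in polynomial time when two conditions hold, and is \#P-hard otherwise. First, all diagrams with at least two independent cycles must vanish. The integral is then given by a sum over trees and a determinant. Second, the functions of the spins produced by the integral must satisfy conditions from the \#CSP dichotomy of Cai and Chen. So a determinant can be combined with the \#CSP algorithm, and within this framework nothing else is tractable unless $\mathrm{FP}=\mathrm{\#P}$.

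The main difficulty is hardness. With anticommuting variables and complex weights, a gadget glued to a copy of itself can have value zero, and we have no norm to minimize. We start instead from a single nonvanishing diagram with two independent cycles. For every large prime $p$ it has a cover shaped like a $p\times p$ torus, and a congruence modulo $p$ shows that this cover does not vanish. We then isolate the cover in one coefficient of the logarithm, where it counts the solutions of a tiling problem.

Several ingredients come from earlier work. The diagram expansion and its tree and one-loop terms are classical~\cite{LS59,Eti24}, and connected expansions of logarithms are a basic tool in approximate counting~\cite{PR17}. The congruence is the fixed-point argument of modular counting~\cite{FJ15}. Covers and finite residue fields also play a large part in~\cite{Zho26}. Isolating one term in a combination of homomorphism counts goes back to~\cite{CDM17}. Our construction is a signed version of the way Curticapean~\cite{Cur24} does this in polynomial time, using the graphs of Cai, F\"urer and Immerman~\cite{CFI92}. Our summation over spins is the algorithm of Cai and Chen, arranged to work from an evaluation procedure. The earlier hardness results for fermions that we know concern particular families, such as fermionants~\cite{MM13}, or assume that all free-fermion operations are available~\cite{HJKSY19}.

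The theorem has two limitations. It contains the dichotomy of Cai and Chen, whose hardness part it uses, but it does not contain the Holant dichotomies~\cite{CGW16,LMW26,Zho26}. Expressing a general Holant problem requires signature values that are nilpotent and nonzero, and the classification of all fermionic Holant problems remains open. Also, we do not prove that our criterion is decidable. For \#CSP that question was answered only recently~\cite{LM26}.

\section{Preliminaries}

\subsection{Problems and Definitions}

Fix a number field $K\subset\mathbb C$ and a finite nonempty set $D$. Fix also a $K$-algebra $\Lambda=\Lambda_0\oplus\Lambda_1$ of finite dimension $q$, graded into even and odd parts. We assume that $\Lambda$ is \emph{supercommutative}: even elements are central and odd elements anticommute. We also assume that it is \emph{local}: $\Lambda=K\oplus\mathfrak m$ for a nilpotent graded ideal $\mathfrak m$. Finally, fix a linear functional $\int:\Lambda\to K$ that vanishes on $\Lambda_1$. We allow $\int1=0$.

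All tensor products are graded, so exchanging two odd vectors introduces a minus sign. The algebra $\Lambda^{\otimes n}$ is again local and supercommutative, and a product of more than $nq$ elements of its maximal ideal is zero. We write $\int$ also for the product functional on $\Lambda^{\otimes n}$. For $\alpha\in\Lambda^{\otimes k}$ and $\mathbf v\in[n]^k$, let $\alpha(\mathbf v)$ be the image of $\alpha$ under the algebra homomorphism that sends the $i$th tensor factor to the $v_i$th. The entries of $\mathbf v$ need not be distinct.

\begin{definition}
A \emph{signature} of arity $(j,k)$ is a map $f$ from $D^j$ to the even part of $\Lambda^{\otimes k}$, each of whose values is zero or invertible.
\end{definition}

Let $b_f(a)\in K$ be the constant term of $f(a)$. When $f(a)\ne0$, we have
\[
 f(a)=b_f(a)\exp S_{f,a}
\]
for a unique even nilpotent element $S_{f,a}$. For $k\ge1$ we call $S_{f,a}$ an \emph{interaction} of $f$. For $k=0$ it is zero.

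\begin{definition}
For a set $\F$ of signatures, the problem $\SCSP(\F)$ is the following.

Input: $\nu$ spins, $n$ sites, and a list of constraints. A constraint $c$ consists of a signature $f_c\in\F$ of some arity $(j,k)$, a tuple of $j$ spins, and a tuple $\mathbf v_c$ of $k$ sites.

Output: $Z=\sum_{\sigma\in D^\nu}\int\prod_c f_c(\sigma_c)(\mathbf v_c)$, where $\sigma_c$ lists the values of the spins of $c$.
\end{definition}

The factors are even, so their order is irrelevant. The set $\F$ may be infinite, and an instance includes the full tables of the signatures it uses. Hardness always means hardness of a finite subset of $\F$ under polynomial-time Turing reductions.

\subsection{Deformations and Effective Functions}

For $\varepsilon\in\{0,1\}$ and $t\in\mathbb Q$, the \emph{deformation} $f^{\varepsilon,t}$ of $f$ is
\[
 f^{\varepsilon,t}(a)=
 \begin{cases}b_f(a)^\varepsilon\exp(tS_{f,a})&\text{if }f(a)\neq0,\\0&\text{otherwise.}\end{cases}
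\]
Deformations are available by a standard interpolation, proved in Appendix~\ref{app:interp}.

\begin{lemma}\label{lem:interp}
Fix a finite set $\F$, an integer $r$, and $\varepsilon_1,\dots,\varepsilon_r\in\{0,1\}$. Given an instance whose constraints are divided into $r$ classes, replace each signature $f$ in class $i$ by $f^{\varepsilon_i,t_i}$. The resulting value, as a polynomial in $t_1,\dots,t_r$, can be computed in polynomial time with an oracle for $\SCSP(\F)$.
\end{lemma}

\begin{definition}
Take an instance whose signatures are deformations of members of $\F$. Leave its first $i\ge 1$ spins free, sum over the other spins, and integrate over all sites. The resulting map $D^i\to K$ is an \emph{effective function} of $\F$.
\end{definition}

\subsection{Backgrounds and Diagrams}

An \emph{action} on $n$ sites is a finite sum $A$ of elements $S_{f,a}(\mathbf v)$ with $f\in\F$ and $\mathbf v\in[n]^k$. The sum may be empty or have repeated terms. The action is a \emph{background} of size $n$ if $n\ge1$ and $\int e^A\ne0$. A background defines a normalized functional on $\Lambda^{\otimes n}$,
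\[
 \avg{\alpha}=\frac{\int e^A\alpha}{\int e^A}.
\]
Its \emph{cumulants} are the multilinear forms $\kappa_r$, $r\geq 1$, defined recursively by
\begin{equation}\label{eq:cumulant}
 \avg{\alpha_1\cdots\alpha_r}=\sum_\pi\pm\prod_{J\in\pi}\kappa_{|J|}(\alpha_i:i\in J).
\end{equation}
Here the $\alpha_i$ are homogeneous, $\pi$ runs over the partitions of $[r]$, and the sign is that of the reordering of the odd arguments. Each $\kappa_r$ is symmetric in the graded sense, and it vanishes when an odd number of its arguments are odd.

\begin{definition}
A \emph{diagram} of $\F$ is a connected bipartite multigraph $G$ with at least one edge. The vertices on one side are \emph{blocks}, each labeled by a background. The vertices on the other side are \emph{factors}, each labeled by an interaction. A factor labeled by $S\in\Lambda^{\otimes k}$ has $k$ ordered edges, called its \emph{legs}. Each leg specifies a site of the block at its other end.

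The specified site embeds the corresponding tensor factor of $S$ in the algebra of that block. The \emph{weight} $w(G)\in K$ is obtained from the tensor product of all the interactions by applying, at each block of degree $r$, the cumulant $\kappa_r$ of its background.
\end{definition}

All these tensors are even and the cumulants are graded symmetric. Hence $w(G)$ depends only on the isomorphism type of the labeled diagram. The \emph{cycle rank} of $G$ is $|E(G)|-|V(G)|+1$.

\subsection{Some Known Results on \#CSP}

A \emph{Mal'tsev operation} is a map $\varphi:D^3\to D$ with $\varphi(a,b,b)=\varphi(b,b,a)=a$. It \emph{preserves} a relation if the relation is closed under applying $\varphi$ coordinatewise.

For $H:D^i\to K$ with $i\ge2$, the \emph{rows} of $H$ are the vectors $H(\sigma,\cdot)\in K^D$ with $\sigma\in D^{i-1}$. Let $\Omega_H$ consist of the pairs $(\sigma,\sigma')$ whose rows are nonzero and proportional.

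\begin{definition}\label{def:malcev}
A set of functions is of \emph{Mal'tsev type} if the following hold.
\begin{itemize}
\item[(a)] The nonzero rows of each member of arity at least two form at most $|D|$ proportionality classes.
\item[(b)] A single Mal'tsev operation preserves $\supp H$ for every member $H$, and $\Omega_H$ for every member of arity at least two.
\end{itemize}
\end{definition}

Cai and Chen show that $\CSP(\Gamma)$ is \#P-hard unless $\Gamma$ satisfies their Block Orthogonality, Type Partition and Mal'tsev conditions. The first implies (a) and the third implies (b). We use their result in this form.

\begin{theorem}[\cite{CC17}]\label{thm:CC}
If a finite set $\Gamma$ of functions with algebraic values is not of Mal'tsev type, then $\CSP(\Gamma)$ is \#P-hard.
\end{theorem}

A \emph{fork} of a relation $R$ is a triple $(i,a,b)$ such that two tuples of $R$ agree before coordinate $i$ and take the values $a,b$ at coordinate $i$. We allow $a=b$. A \emph{frame} for $R$ is a subset obtained by choosing such a pair of tuples for each fork.

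\begin{theorem}[\cite{BD06}]\label{thm:BD}
Let $\varphi$ be a Mal'tsev operation on a set of bounded size, and let it preserve $R$. Every frame for $R$ generates $R$ under $\varphi$. Given a frame for $R$ and the list of tuples of a relation $C$ preserved by $\varphi$, one can compute in polynomial time a frame for the relation obtained by imposing $C$ on specified coordinates of $R$.
\end{theorem}

Singletons are preserved by $\varphi$. So a frame also lets us decide whether a given prefix extends to a tuple of $R$, and find an extension. Projecting a frame onto an initial segment of the coordinates gives a frame for the projection, after redundant tuples are discarded.

\section{A Sampling of Problems}

The following examples show how the two conditions of Theorem~\ref{thm:main} are tested. Only the last one has spins.

\problem{\#Matching}{A multigraph.}{The number of its matchings.}

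Take $\Lambda=K[x]/(x^2)$ with $\int1=\int x=1$, and the signature $1+x\otimes x$. A single site with the empty action is a background. Since $\log\avg{e^{tx}}=\log(1+t)$, we have $\kappa_3(x,x,x)=2$. Two blocks joined by three factors form a diagram of cycle rank two and weight $4$, so the problem is \#P-hard. More generally, $\Lambda=K[x]/(x^{r+1})$ with $\int x^i=f_i$ expresses the symmetric Holant problem with signature $[f_0,\dots,f_r,0,\dots,0]$ at every vertex.

\problem{\#RootedSpanningForest}{A multigraph with Laplacian $L$, and a diagonal matrix $M$ of nonnegative integers in unary.}{$\det(M+L)$.}

Take the Grassmann algebra on $\bar\theta,\theta$ with $\int1=0$ and $\int\bar\theta\theta=1$. The signatures are $\exp(\bar\theta\theta)$ and $\exp((\bar\theta_1-\bar\theta_2)(\theta_1-\theta_2))$. Every background is Gaussian. So a cumulant vanishes if it has at least three linear arguments and its other arguments are quadratic. It also vanishes if $1$ is among two or more arguments. Expand each factor of a diagram into monomials. In a nonzero term, a factor without two linear legs must be a leaf or be adjacent to a leaf block. If the cycle rank is at least two, some block then has three linear legs, and the term vanishes after all.

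\problem{\#InteractingFermions$(f)$}{An instance using a fixed signature $f=e^S$ of arity $(0,k)$ and the hopping signatures $\exp(\theta_a\otimes\theta_b)$.}{Its Berezin integral.}

Here $\Lambda$ is the Grassmann algebra on $\theta_1,\dots,\theta_{2r}$. If $S$ is quadratic, the output is a Pfaffian. Otherwise choose a monomial of $S$ of maximum degree $d\ge4$, with coefficient $\gamma\neq 0$. Use the one-site background $\sum_i\theta_{2i-1}\theta_{2i}$. Gaussian integration by parts gives
\[
 \kappa_{i+1}(\alpha,\theta_{a_1'},\dots,\theta_{a_i'})=\pm\avg{\partial_{a_1}\cdots\partial_{a_i}\alpha},
\]
where $a'$ is the index paired with $a$ in the background. Take two factors $S$ and give every leg its own block. For each generator $\theta_a$ in the chosen monomial, join the two corresponding blocks by a factor $\theta_{a'}\otimes\theta_{a'}$. This diagram has cycle rank $d-1$ and weight $\pm\gamma^2$, so the problem is \#P-hard.

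\problem{\#GaugeSum}{A multigraph whose edges are labeled by spins in $\{1,-1\}$, and a diagonal matrix $M$ of nonnegative integers in unary.}{$\sum_\sigma\det(M+A_\sigma)$, where $A_\sigma$ is the signed adjacency matrix.}

The signatures are $\exp(\bar\theta\theta)$ and $\exp(\sigma(\bar\theta_1\theta_2+\bar\theta_2\theta_1))$. The diagrams of cycle rank at least two vanish, as they did for rooted forests. However, three parallel edges and $M=2I$ give the effective function $4-(\sigma_1+\sigma_2+\sigma_3)^2$. Its rows include $(-5,3)$, $(3,3)$ and $(3,-5)$. This violates Definition~\ref{def:malcev}(a), and the problem is \#P-hard.

\section{Vanishing Diagrams}

In this section we relate diagrams to partition functions and prove the two facts behind the hardness proof.

\subsection{Expanding the Logarithm}

A \emph{host} consists of a finite set of blocks, each labeled by a background, and a list of \emph{terms}. A term $c$ is an interaction whose legs are attached to sites of these blocks, together with a coefficient $t_c\in K$. Write $S_c$ for the resulting element of the tensor product of the block algebras. The \emph{host polynomial} is
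\[
 P(s)=\Big\langle\exp\Big(s\sum_ct_cS_c\Big)\Big\rangle,
\]
where $\avg{\cdot}$ is the product of the normalized functionals of the blocks. We have $P(0)=1$, and $\deg P\le nq$ if the host has $n$ sites in total.

Consider a sequence of terms $c_1,\dots,c_m$, repetitions allowed. A partition $\pi$ of their legs is \emph{admissible} if the legs in each part are attached to the same block of the host. It defines a labeled graph $G_\pi$ with a factor for each $c_i$ and a block for each part.

\begin{lemma}\label{lem:expansion}
For every $m\ge1$,
\begin{equation}\label{eq:expansion}
 [s^m]\log P(s)=\frac1{m!}\sum_{c_1,\dots,c_m}t_{c_1}\cdots t_{c_m}\sum_\pi w(G_\pi),
\end{equation}
where $\pi$ runs over the admissible partitions for which $G_\pi$ is connected.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cumulant} at each block of the host. This writes $\avg{S_{c_1}\cdots S_{c_m}}$ as the sum, over all admissible $\pi$, of the product of the weights of the components of $G_\pi$. The exponential formula for labeled structures gives \eqref{eq:expansion}.
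\end{proof}

\subsection{Covers of a Nonvanishing Diagram}

Let $G$ have cycle rank at least two. Fix two legs $e_1,e_2$ outside a spanning tree. For a prime $p$, assign to the legs elements of $\mathbb Z_p^2$ by $\gamma(e_1)=(1,0)$, $\gamma(e_2)=(0,1)$, and $\gamma(e)=(0,0)$ otherwise. The cover $G_p$ has a vertex $(v,g)$ for each vertex $v$ of $G$ and each $g\in\mathbb Z_p^2$. A leg $e$ from a factor $c$ to a block $\beta$ lifts to legs from $(c,g)$ to $(\beta,g+\gamma(e))$. All labels are inherited from $G$.

The vertices with a fixed $g$ form a connected copy of $G-\{e_1,e_2\}$, which we call the \emph{cell} $g$. The lifts of $e_1$ and $e_2$ join the cells in a $p\times p$ torus. In particular $G_p$ is a diagram, and it has the same maximum degree as $G$.

\begin{lemma}\label{lem:cover}
If $w(G)\ne0$, then $w(G_p)\ne0$ for every sufficiently large prime $p$.
\end{lemma}

\begin{proof}
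Choose homogeneous bases for the block algebras in $G$. Let $\mathcal O_K$ be the ring of integers of $K$. Choose a positive integer $N_0$ such that $R=\mathcal O_K[1/N_0]$ contains all entries of the tensors at the vertices of $G$, and $w(G)$ is a unit of $R$. Let $p$ be an odd prime not dividing $N_0$. Then $R/pR$ is a nonzero ring of characteristic $p$.

Write $w(G)=\sum_\alpha w(G,\alpha)$, where $\alpha$ assigns a basis vector to each leg. The summand is the contraction obtained by projecting each leg onto its assigned vector. It is a product of one entry for each vertex, times the sign of the permutation that takes the odd legs from their order by factors to their order by blocks. Expand $w(G_p)$ in the same way.

The translations of $\mathbb Z_p^2$ are automorphisms of $G_p$, so its summands are constant on the orbits of assignments. An orbit that is not a fixed point has size divisible by $p$. The fixed points are the lifts $\tilde\alpha$ of the assignments $\alpha$ of $G$.

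We claim that $w(G_p,\tilde\alpha)=w(G,\alpha)^{p^2}$. This would be clear if $\gamma$ were identically zero, as the cover would then be $p^2$ disjoint copies of $G$. Changing $\gamma(e)$ leaves all the entries unchanged and permutes the $p^2$ lifts of $e$ by a translation. That permutation has odd order, so it is even, and the sign is unchanged too. Therefore
\[
 w(G_p)\equiv\sum_\alpha w(G,\alpha)^{p^2}\equiv w(G)^{p^2}\pmod{pR}.
\]
The right side is a unit, so $w(G_p)\ne0$.
\end{proof}

\subsection{Isolating a Diagram}

A \emph{labeling problem} on a diagram gives each vertex a finite set of allowed labels, and each leg a relation between the labels at its two ends. These labels are separate from the backgrounds and interactions. A \emph{solution} assigns allowed labels to all vertices so that every relation holds.

\begin{lemma}\label{lem:filter}
Let $G$ be a diagram with $m$ factors, and consider a labeling problem on $G$ with $N$ solutions. There are two hosts, using only the backgrounds and interactions of $G$ and the coefficients $\pm1$, whose polynomials $P_0,P_1$ satisfy
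\[
 [s^m]\big(\log P_0-\log P_1\big)=c_G\,w(G)\,N,\qquad c_G=2\prod_\beta2^{\deg\beta-1}.
\]
The product is over the blocks of $G$. If the degrees and label sets are bounded, the hosts can be constructed in polynomial time. Apart from carrying the backgrounds and interactions of $G$, they do not depend on them.
\end{lemma}

\begin{proof}
Fix a block $\beta_0$ and $\delta\in\{0,1\}$. Put $\delta_{\beta_0}=\delta$, and $\delta_\beta=0$ for the other blocks. Let $E_\beta$ be the set of legs at $\beta$, and define
\[
 X_\beta=\Big\{z\in\mathbb F_2^{E_\beta}:\sum_{e}z(e)=\delta_\beta\Big\}.
\]
The host with index $\delta$ has a block $(\beta,\tau,z)$ for each block $\beta$ of $G$, allowed label $\tau$ at $\beta$, and $z\in X_\beta$. It carries the background of $\beta$.

Let $c$ be a factor of $G$ with legs $e_1,\dots,e_k$ ending at $\beta_1,\dots,\beta_k$. Choose an allowed label $\tau$ at $c$. For each $i$, choose a host block $(\beta_i,\tau_i,z_i)$ such that $\tau$ and $\tau_i$ satisfy the relation on $e_i$. For every such choice, include a term with the interaction of $c$, whose $i$th leg goes to the site specified by $e_i$ in the $i$th chosen block. Its coefficient is $(-1)^{z_1(e_1)+\dots+z_k(e_k)}$.

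We evaluate \eqref{eq:expansion} in the following order. First choose a sequence $c_1,\dots,c_m$ of factors of $G$. Then choose a partition $\pi$ of their legs such that $G_\pi$ is connected and each part lies over a single block of $G$. Finally choose a label for each $c_i$ and a host block for each part.

The first two choices determine $w(G_\pi)$. In the last choice, the labels and the vectors $z$ are independent. The labels contribute the number $N_\pi$ of solutions of the labeling problem pulled back to $G_\pi$. Consider a part lying over $\beta$, and let $\mu\in\mathbb F_2^{E_\beta}$ record the parity of the number of copies of each leg in that part. Its vector $z$ contributes
\[
 \sum_{z\in X_\beta}(-1)^{\mu\cdot z}=
 \begin{cases}
 2^{\deg\beta-1}&\text{if }\mu=\mathbf 0,\\
 (-1)^{\delta_\beta}\,2^{\deg\beta-1}&\text{if }\mu=\mathbf 1,\\
 0&\text{otherwise.}
 \end{cases}
\]

Suppose that the sequence and $\pi$ contribute to the difference between $\delta=0$ and $\delta=1$. Then every part has $\mu\in\{\mathbf0,\mathbf1\}$. Moreover, if $o_\beta$ is the number of parts over $\beta$ with $\mu=\mathbf1$, then $o_{\beta_0}$ is odd. Let $m_c$ be the number of occurrences of $c$ in the sequence. If a leg joins $c$ to $\beta$, counting its copies gives $m_c\equiv o_\beta\pmod2$. Since $G$ is connected, every $m_c$ is odd. There are $m$ factors and $\sum_cm_c=m$, so every $m_c$ equals $1$.

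Each leg therefore occurs exactly once. A part is nonempty, so its vector $\mu$ is not zero and must be $\mathbf1$. Thus there is exactly one part over each block, $G_\pi=G$, and $N_\pi=N$. There are $m!$ such sequences, and each contributes $c_Gw(G)N/m!$ to the difference.
\end{proof}

Taking $N=1$ shows that $w(G)=0$ for all diagrams whenever all host polynomials are constant. This is what happens for the signature $\exp(x\otimes y+\theta\otimes\eta)$ of Section~\ref{sec:intro}.

\section{Main Result, Tractability Proof, and Outline of Hardness Proof}

\begin{theorem}\label{thm:main}
Let $\F$ be any set of signatures over $(D,\Lambda,\int)$. Then $\SCSP(\F)$ is computable in polynomial time if both of the following conditions hold, and is \#P-hard otherwise.
\begin{enumerate}
\item Every diagram of $\F$ of cycle rank at least two has weight zero.
\item The set of effective functions of $\F$ is of Mal'tsev type.
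\end{enumerate}
\end{theorem}

\subsection{Tractability Proof for Theorem~\ref{thm:main}}

Condition 1 will let us compute the integral for a given assignment of spins. Condition 2 will let us sum over the assignments.

\begin{lemma}\label{lem:oneloop}
Assume condition 1, and fix a finite list of backgrounds. The polynomial of any host built on these backgrounds can be computed in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expansion}, $\log P=T+C$, where $T$ is the contribution of trees and $C$ is that of diagrams with exactly one cycle. It suffices to compute both modulo $s^{nq+1}$, where $n$ is the number of sites.

Let $U$ be the direct sum of the block algebras of the host. It has dimension $O(n)$, and we regard a term with $k$ legs as an even tensor $S_c\in U^{\otimes k}$. Cutting a leg of a tree leaves two rooted trees, each with one open leg. Let $\xi\in U[[s]]$ be the sum of the rooted trees whose open leg is at a factor. Let $u\in U^*[[s]]$ be the sum of those whose open leg is at a block. In both sums, as in \eqref{eq:expansion}, a tree with $m$ numbered factors has coefficient $s^mt_{c_1}\cdots t_{c_m}/m!$. Both $\xi$ and $u$ are even.

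For an ordered list $J$ of legs of $c$, let $S_c[J]$ be the contraction of $S_c$ with $u$ on all the other legs. Let $\xi_\beta$ and $u_\beta$ be the components at the host block $\beta$. Decomposing a tree at its root gives
\begin{equation}\label{eq:trees}
 \xi=s\sum_ct_c\sum_iS_c[i],\qquad
 u_\beta(\alpha)=\sum_{r\ge0}\frac{\kappa_{r+1}(\xi_\beta,\dots,\xi_\beta,\alpha)}{r!}
 =\frac{\avg{e^{\xi_\beta}\alpha}}{\avg{e^{\xi_\beta}}}.
\end{equation}
The last equality follows from \eqref{eq:cumulant}. The first equation has a factor $s$, so \eqref{eq:trees} determines $\xi$ and $u$ one order at a time.

A tree has one more vertex than it has legs. Counting trees with a marked factor or block, and subtracting those with a marked leg, gives
\[
 T=s\sum_ct_cS_c[\,]+\sum_\beta\log\avg{e^{\xi_\beta}}-u(\xi).
\]

A diagram with one cycle consists of that cycle with rooted trees attached. Summing over these trees replaces each factor of the cycle by the tensor $Y\in U[[s]]^{\otimes2}$, and each block by the bilinear form $W=\bigoplus_\beta W_\beta$, where
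\[
 Y=s\sum_ct_c\sum_{i\ne i'}S_c[i,i'],\qquad
 W_\beta(\alpha,\alpha')=\frac{\avg{e^{\xi_\beta}\alpha\alpha'}}{\avg{e^{\xi_\beta}}}-u_\beta(\alpha)u_\beta(\alpha').
\]
Let $C_j$ be the contraction of a cycle with $j$ copies of $Y$ alternating with $j$ copies of $W$. Marking one of the $2j$ legs of such a cycle fixes a starting point and a direction. Hence
\[
 C=\sum_{j\ge1}\frac{C_j}{2j}.
\]
We compute $C_j$ by multiplying matrices of size $\dim U$ around the cycle and taking a trace, with the signs of the grading. Since $s$ divides $Y$, only $j\le nq$ matters.

These computations take polynomially many operations on truncated series. Every coefficient that occurs is a sum of at most exponentially many products of polynomially many numbers. Those numbers are entries of the interactions, coefficients $t_c$, fixed constants, and reciprocals of polynomially bounded integers. So all bit lengths are polynomial.
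\end{proof}

The $C_j$ are supertraces of the powers of one matrix $M$. Thus $e^{-2C}$ is the superdeterminant of $I-M$, which is how the determinant enters the classification.

\begin{lemma}\label{lem:sum}
Let $H:D^\nu\to K$ have values of polynomial bit length with a common denominator of polynomial bit length. Define
\[
 H_i(\sigma_1,\dots,\sigma_i)=\sum_{\sigma_{i+1},\dots,\sigma_\nu}H(\sigma).
\]
Suppose that $\{H_1,\dots,H_\nu\}$ is of Mal'tsev type with a known operation $\varphi$. Given a frame for $\supp H$ and an oracle for $H$, we can compute $\sum_\sigma H(\sigma)$ in polynomial time.
\end{lemma}

\begin{proof}
For $i=\nu,\dots,1$ we construct a frame for $\supp H_i$ and a procedure that evaluates $H_i$. Both are given for $i=\nu$. Suppose that we have them for some $i\ge2$.

Let $R\subseteq D^{i-1}$ be the projection of $\supp H_i$. We obtain a frame for $R$ by projection. The relation $\Omega_{H_i}$ is an equivalence relation on $R$ with at most $|D|$ classes, and $\varphi$ preserves it. So $\varphi$ induces a Mal'tsev operation on the set $\mathcal T$ of classes.

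Evaluate the rows at the tuples of the frame, and keep one representative of each class found. Apply $\varphi$ to triples of representatives until no new class appears. The frame generates $R$, so this finds all of $\mathcal T$ and its operation. For each class $\tau$, store a row $r_\tau$ and an element $a_\tau\in D$ with $r_\tau(a_\tau)\ne0$.

The relation $R'=\{(\sigma,[\sigma]):\sigma\in R\}$ is preserved by $\varphi$, acting through the induced operation on the last coordinate. To apply Theorem~\ref{thm:BD} we may use the domain $D\sqcup\mathcal T$, with any Mal'tsev extension to mixed triples. The last coordinate of $R'$ is determined by the others. So appending classes to the frame for $R$ and to the representatives gives a frame for $R'$. With it we can decide whether $\sigma\in R$, and find $[\sigma]$, without evaluating $H_i$.

If $\sigma\notin R$, then $H_{i-1}(\sigma)=0$. If $[\sigma]=\tau$, then
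\[
 H_{i-1}(\sigma)=H_i(\sigma,a_\tau)\,\frac{\sum_{a}r_\tau(a)}{r_\tau(a_\tau)}.
\]
This evaluates $H_{i-1}$ with at most one evaluation of $H_i$ and polynomial additional work. The cost of an evaluation therefore stays polynomial over all $\nu$ levels.

Let $\mathcal T_0$ be the set of classes whose rows have nonzero sum. Its preimage in $R$ is $\supp H_{i-1}$, which $\varphi$ preserves. Hence $\mathcal T_0$ is preserved as well. Imposing $\mathcal T_0$ on the last coordinate of $R'$ and projecting gives a frame for $\supp H_{i-1}$.

Finally, add the $|D|$ values of $H_1$. All numbers used are values of the $H_i$ or are obtained from a bounded number of them, so they have polynomial bit length.
\end{proof}

\begin{proof}[Proof of tractability for Theorem~\ref{thm:main}]
Let $\varphi$ be the operation given by condition 2. Two backgrounds placed side by side form a background. So the sizes of backgrounds, together with $0$, form a submonoid of $\mathbb N$. Every such submonoid is finitely generated. Fix a finite list of backgrounds whose sizes generate it.

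Consider an instance with $\nu$ spins and $n$ sites. Put $b(\sigma)=\prod_cb_{f_c}(\sigma_c)$. For $b(\sigma)\ne0$, put $A_\sigma=\sum_cS_{f_c,\sigma_c}(\mathbf v_c)$. Then
\[
 Z=\sum_{\sigma:\,b(\sigma)\ne0}b(\sigma)\int e^{A_\sigma}.
\]
If $n$ is not in the submonoid, no $A_\sigma$ is a background, and $Z=0$. Otherwise divide the sites into blocks carrying backgrounds from our list, with no blocks if $n=0$. Let $A_0$ be the sum of these backgrounds, and let $z_0=\int e^{A_0}\ne0$. Define $H^{(t)}(\sigma)=0$ when $b(\sigma)=0$, and otherwise
\[
 H^{(t)}(\sigma)=b(\sigma)\int\exp\big((1-t)A_0+tA_\sigma\big)=b(\sigma)\,z_0\,P_\sigma(t),
 \qquad P_\sigma(t)=\avg{e^{t(A_\sigma-A_0)}}.
\]
Here $P_\sigma$ is a host polynomial, so Lemma~\ref{lem:oneloop} evaluates $H^{(t)}$. If $\nu=0$, we are done.

The sum $\sum_\sigma H^{(t)}(\sigma)$ is a polynomial in $t$ of degree at most $nq$, and its value at $t=1$ is $Z$. It suffices to compute it at $nq+1$ other points. The coefficients of $P_\sigma$ have absolute value at most $2^L$, for a polynomial bound $L$ that does not depend on $\sigma$. We use the points $t=2^{-L-2-i}$ for $0\le i\le nq$. At these points $|P_\sigma(t)-1|<1$, so $\supp H^{(t)}=\supp b$.

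We check the hypotheses of Lemma~\ref{lem:sum} for $H^{(t)}$. Introduce an extra spin $y_a$ for each $a\in D$, and put these spins first. Represent each term $S_{f,(a_1,\dots,a_j)}(\mathbf v)$ of $A_0$ by a constraint $f^{0,1-t}$ on the spins $y_{a_1},\dots,y_{a_j}$ and the sites $\mathbf v$. Replace each original $f_c$ by $f_c^{1,t}$. The partial sums $H_i^{(t)}$ are obtained from effective functions of this instance by fixing $y_a=a$ for all $a$. Fixing initial coordinates retains both parts of Definition~\ref{def:malcev}, because $\varphi(a,a,a)=a$. Thus $\{H^{(t)}_i\}_i$ is of Mal'tsev type with operation $\varphi$.

It remains to find a frame for $\supp b$. We claim that $\varphi$ preserves the support of each $b_{f_c}$. If $n=0$, then $b_{f_c}$ is itself an effective function, or a constant. Otherwise take any background, represented on the spins $y_a$ by deformations $f^{0,1}$. Add one constraint $f_c^{0,0}$ on new spins, with all its sites placed at one site of the background. Fixing $y_a=a$ in the resulting effective function gives a nonzero multiple of the indicator of $\supp b_{f_c}$. This proves the claim.

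Starting from a frame for $D^\nu$, impose these supports one at a time using Theorem~\ref{thm:BD}. This gives a frame for $\supp b$. Lemma~\ref{lem:sum} now computes the required sums, and interpolation gives $Z$.
\end{proof}

\subsection{Outline of Hardness Proof for Theorem~\ref{thm:main}}

A failure of condition 2 leads directly to Theorem~\ref{thm:CC}. For a failure of condition 1, we encode independent sets as labelings of the cover in Lemma~\ref{lem:cover}, and count them with Lemma~\ref{lem:filter}. One further step is needed. A host uses specified interactions $S_{f,a}$, but an instance cannot fix the values of its spins. We let all constraints share the same $|D|$ spins. The oracle then returns a sum of boundedly many polynomials, which we separate by means of their power sums.

\section{The Main Dichotomy}

\begin{lemma}\label{lem:hard2}
If condition 2 fails, then $\SCSP(\F)$ is \#P-hard.
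\end{lemma}

\begin{proof}
Some finite set $\Gamma$ of effective functions is not of Mal'tsev type. If (a) fails, one function suffices. If (b) fails, choose a witness against each of the finitely many Mal'tsev operations on $D$. By Theorem~\ref{thm:CC}, $\CSP(\Gamma)$ is \#P-hard.

Given an instance of $\CSP(\Gamma)$, replace each constraint by the instance that defines it, using new sites and new summed spins. The value is unchanged. Only finitely many deformations occur, independently of the input, so Lemma~\ref{lem:interp} completes the reduction.
\end{proof}

\begin{lemma}\label{lem:hard1}
If condition 1 fails, then $\SCSP(\F)$ is \#P-hard.
\end{lemma}

\begin{proof}
Fix a diagram $G$ of cycle rank at least two with $w(G)\ne0$. It involves finitely many signatures of $\F$. We reduce from counting the independent sets of a simple graph $X$, which is \#P-hard~\cite{Val79}. Choose a prime $p\ge|V(X)|$, of size $O(|V(X)|)$, that is large enough for Lemma~\ref{lem:cover}. Identify $V(X)$ with a subset of $\mathbb Z_p$.

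\emph{The labeling problem.} The labels on $G_p$ are pairs $(\rho,\chi)\in\{0,1\}^2$. At a vertex in the cell $(i,j)$, a pair is allowed if
\begin{itemize}
\item $\rho=0$ when $i\notin V(X)$, and $\chi=0$ when $j\notin V(X)$;
\item $\rho=\chi$ when $i=j$; and
\item $(\rho,\chi)\ne(1,1)$ when $ij\in E(X)$.
\end{itemize}
A leg inside a cell requires equal labels at its ends. A lift of $e_1$, which changes $i$, requires equal values of $\chi$. A lift of $e_2$, which changes $j$, requires equal values of $\rho$.

Cells are connected, so a solution gives each cell a single label. This label has the form $(\rho_i,\chi_j)$, and the diagonal cells force $\rho_i=\chi_i$. The solutions are therefore in bijection with the independent sets of $X$. Let $N$ be their number. We also use the labeling problem that allows only $(0,0)$ at each vertex, which has one solution.

Apply Lemma~\ref{lem:filter} to both problems. This gives four hosts of polynomial size, two for each problem. Place them on disjoint sets of sites, with indeterminates $s_1,\dots,s_4$ in that order.

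\emph{The oracle queries.} Use one spin $y_a$ for each $a\in D$. Represent each occurrence of an interaction $S_{f,(a_1,\dots,a_j)}$ by a constraint on the spins $y_{a_1},\dots,y_{a_j}$ and the appropriate sites. Its signature is $f^{0,1}$ if it belongs to a background. Its signature is $f^{0,\pm s_i}$ if it is a term of the $i$th host with coefficient $\pm1$. There are nine classes of constraints.

An assignment of the spins is a map $h:D\to D$. Let $Q_h(s_1,\dots,s_4)$ be the integral under this assignment. It is zero if some constraint evaluates to zero. Otherwise it is the integral with each interaction $S_{f,a}$ replaced by $S_{f,h(a)}$, where $h$ acts coordinatewise.

Take $r$ copies of the sites and constraints, all sharing the same spins. Lemma~\ref{lem:interp} then computes the polynomial $\sum_hQ_h^r$. Do this for $1\le r\le|D|^{|D|}$, a constant number of values. Newton's identities give
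\[
 \prod_h(\zeta-Q_h)\in K[\zeta,s_1,\dots,s_4].
\]
This polynomial has five variables and polynomially bounded degrees and coefficient lengths. It can be factored in polynomial time~\cite{Len87}. We thus obtain the multiset of all the $Q_h$.

\emph{Recovering $N$.} Discard the polynomials with $Q_h(0)=0$. For each remaining $h$, all the backgrounds are still backgrounds after the substitution. Let $G_p^h$ be the diagram obtained from $G_p$ by that substitution. Then $Q_h/Q_h(0)$ is the product of the four host polynomials constructed for $G_p^h$. If $m$ is the number of factors of $G_p$, Lemma~\ref{lem:filter} gives
\begin{align*}
 \big([s_1^m]-[s_2^m]\big)\log\big(Q_h/Q_h(0)\big)&=c_{G_p}\,w(G_p^h)\,N,\\
 \big([s_3^m]-[s_4^m]\big)\log\big(Q_h/Q_h(0)\big)&=c_{G_p}\,w(G_p^h).
\end{align*}
Both left sides can be computed from $Q_h$ in polynomial time. The identity map is among the remaining $h$, and for it the second quantity is nonzero by Lemma~\ref{lem:cover}. Choose any polynomial for which the second quantity is nonzero. The quotient of the two is $N$.
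\end{proof}

\begin{proof}[Proof of hardness for Theorem~\ref{thm:main}]
If either condition fails, apply Lemma~\ref{lem:hard2} or Lemma~\ref{lem:hard1}. Each reduction uses only a finite subset of $\F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bul13} A.~A. Bulatov. The complexity of the counting constraint satisfaction problem. \emph{J. ACM}, 60(5):34, 2013.

\bibitem{BD06} A.~Bulatov and V.~Dalmau. A simple algorithm for Mal'tsev constraints. \emph{SIAM J. Comput.}, 36(1):16--27, 2006.

\bibitem{CC17} J.-Y. Cai and X.~Chen. Complexity of counting CSP with complex weights. \emph{J. ACM}, 64(3):19, 2017.

\bibitem{CCL13} J.-Y. Cai, X.~Chen, and P.~Lu. Graph homomorphisms with complex values: A dichotomy theorem. \emph{SIAM J. Comput.}, 42(3):924--1029, 2013.

\bibitem{CFGW22} J.-Y. Cai, Z.~Fu, H.~Guo, and T.~Williams. FKT is not universal: A planar Holant dichotomy for symmetric constraints. \emph{Theory Comput. Syst.}, 66:143--308, 2022.

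\bibitem{CFI92} J.-Y. Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4):389--410, 1992.

\bibitem{CGW16} J.-Y. Cai, H.~Guo, and T.~Williams. A complete dichotomy rises from the capture of vanishing signatures. \emph{SIAM J. Comput.}, 45(5):1671--1728, 2016.

\bibitem{Cur24} R.~Curticapean. Count on CFI graphs for \#P-hardness. In \emph{SODA}, 2024.

\bibitem{CDM17} R.~Curticapean, H.~Dell, and D.~Marx. Homomorphisms are a good basis for counting small subgraphs. In \emph{STOC}, pages 210--223, 2017.

\bibitem{DR13} M.~Dyer and D.~Richerby. An effective dichotomy for the counting constraint satisfaction problem. \emph{SIAM J. Comput.}, 42(3):1245--1274, 2013.

\bibitem{Eti24} P.~Etingof. Mathematical ideas and notions of quantum field theory. arXiv:2409.03117, 2024.

\bibitem{FJ15} J.~Faben and M.~Jerrum. The complexity of parity graph homomorphism: An initial investigation. \emph{Theory Comput.}, 11:35--57, 2015.

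\bibitem{HJKSY19} M.~Hebenstreit, R.~Jozsa, B.~Kraus, S.~Strelchuk, and M.~Yoganathan. All pure fermionic non-Gaussian states are magic states for matchgate computations. \emph{Phys. Rev. Lett.}, 123:080503, 2019.

\bibitem{Len87} A.~K. Lenstra. Factoring multivariate polynomials over algebraic number fields. \emph{SIAM J. Comput.}, 16(3):591--598, 1987.

\bibitem{LS59} V.~P. Leonov and A.~N. Shiryaev. On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.}, 4(3):319--329, 1959.

\bibitem{LM26} C.~Liu and B.~Meng. From block orthogonality to decidability in complex-weighted counting CSP. arXiv:2608.14845, 2026.

\bibitem{LMW26} C.~Liu, B.~Meng, and J.~Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081, 2026.

\bibitem{MM13} S.~Mertens and C.~Moore. The complexity of the fermionant and immanants of constant width. \emph{Theory Comput.}, 9:273--282, 2013.

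\bibitem{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.}, 46(6):1893--1919, 2017.

\bibitem{RS21} G.~Regts and B.~Sevenster. Mixed partition functions and exponentially bounded edge-connection rank. \emph{Ann. Inst. Henri Poincar\'e D}, 8(2):179--200, 2021.

\bibitem{Val79} L.~G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.}, 8(3):410--421, 1979.

\bibitem{Val08} L.~G. Valiant. Holographic algorithms. \emph{SIAM J. Comput.}, 37(5):1565--1594, 2008.

\bibitem{Whi26} W.~Whistler. Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank. arXiv:2607.27198, 2026.

\bibitem{Zho26} Y.~Zhou. A dichotomy for complex-valued Holant problems on every finite domain. arXiv:2612.25884, 2026.

\end{thebibliography}

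\appendix

\section{An Interpolation}\label{app:interp}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Let the instance have $n$ sites. Only assignments $\sigma$ at which every constraint is nonzero can contribute. For such a $\sigma$, let $\lambda_i(\sigma)$ be the product of the constant terms in class $i$, and let $A_i(\sigma)$ be the sum of the interactions in that class. For $\lambda=(\lambda_1,\dots,\lambda_r)$, put
\[
 R_\lambda(t_1,\dots,t_r)=\sum_{\sigma:\,\lambda(\sigma)=\lambda}\int\exp\Big(\sum_it_iA_i(\sigma)\Big).
\]
This polynomial has degree at most $nq$. The polynomial we want is $\sum_\lambda\lambda_1^{\varepsilon_1}\cdots\lambda_r^{\varepsilon_r}R_\lambda$.

Each $\lambda_i$ is a product of polynomially many numbers from a fixed finite subset of $K\setminus\{0\}$. So it belongs to a list $\mathcal L$ of distinct nonzero numbers that we can construct in polynomial time. Repeating every constraint of class $i$ exactly $\mu_i\ge1$ times gives an instance of $\SCSP(\F)$ with value
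\[
 \sum_{\lambda\in\mathcal L^r}\lambda_1^{\mu_1}\cdots\lambda_r^{\mu_r}R_\lambda(\mu_1,\dots,\mu_r).
\]

The sequences $\mu\mapsto\mu^e\ell^\mu$, for $\ell\in\mathcal L$ and $0\le e\le nq$, form a basis of the solutions of a linear recurrence of order $B=|\mathcal L|(nq+1)$ whose characteristic roots are nonzero. The matrix of their values at $\mu=1,\dots,B$ is therefore nonsingular. The queries with $(\mu_1,\dots,\mu_r)\in[B]^r$ give a linear system for the coefficients of the $R_\lambda$, and its matrix is the $r$th tensor power of that matrix. Since $r$ is fixed and all entries have polynomial bit length, the system can be solved in polynomial time.
\end{proof}

\end{document}
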